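\documentclass[10pt, letterpaper, headings=small]{scrartcl}
\setkomafont{disposition}{\normalfont\rmfamily\bfseries}
\usepackage{amsthm, amsmath, amssymb, paralist, microtype}
\usepackage{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\ev}{E}
\DeclareMathOperator{\prob}{P}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
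\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\normalsize\uppercase{Sharp Cluster Size Conditions for Bootstrap Inference in\\ Quantile Regression Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
In this paper I determine how large clusters can be before the wild gradient bootstrap for linear quantile regression breaks down. I prove that the bootstrap is valid for the quantile regression process and its covariance function when cluster sizes are unbounded and unequal, within-cluster dependence is arbitrary, and coefficients converge at different, unknown rates. At a single quantile and with bounded covariates, my conditions are necessary and sufficient. If the sample size is $N$ and variances are at least of order $1/N$, they require the cluster sizes to satisfy $\max_i c_i^2=o(N)$ and $\sum_i c_i^2=o(N^{4/3})$. The second requirement has no counterpart for sample means. With $n$ clusters of equal size $c$, the exact threshold is $c=o(\sqrt n)$ at a single quantile and $c=o(\sqrt n/\log n)$ for the Gaussian limit theory of the entire process.
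\\ \\
\emph{JEL classification}: C12, C15, C21\\
\emph{Keywords}: quantile regression, large clusters, bootstrap, Bahadur representation
\end{abstract}

\section{Introduction}
Standard errors in empirical work are routinely clustered by state, firm, or school. Such clusters are often large, differ greatly in size, and have a dependence structure about which little is known. For quantile regression (QR), a standard tool in this situation is the wild gradient bootstrap of \citet{hagemann2017}, which builds on \citet{parzen1994} and \citet{chen2003}. Hagemann proves that this bootstrap consistently estimates the distribution and the covariance function of the QR process, provided that the cluster sizes are bounded. In this paper I remove the bound and identify the growth conditions that have to take its place.

Suppose there are $n$ clusters of sizes $c_1,\dots,c_n$ and $N$ observations in total. A sample mean of bounded variables whose variance is at least of order $1/N$ is asymptotically normal as soon as $\max_i c_i^2=o(N)$. Conditions of this type underlie the theory for smooth estimators in \citet{hansenlee2019} and \citet{djogbenou2019}. The QR gradient is a sample mean, so one might expect the same condition to suffice here. It does not. I show that, for bounded covariates and under the same lower bound on the variance, the bootstrap is consistent at a given quantile for every form of within-cluster dependence if and only if
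\begin{equation}\label{eq:intro}
\max_{i\le n}c_i^2=o(N)\qquad\text{and}\qquad\sum_{i=1}^n c_i^2=o(N^{4/3}).
\end{equation}
If all clusters have size $c$, the requirement is $c=o(n)$ for a mean but $c=o(\sqrt n)$ for a regression quantile. The Gaussian limit theory for the entire QR process holds for every form of dependence if and only if $c=o(\sqrt n/\log n)$.

The reason is that coefficients can converge at different rates. With equal clusters, the intercept may have a standard error of order $n^{-1/2}$ while the coefficient on a regressor that varies within clusters has one of order $N^{-1/2}$. The imprecise coefficient generates a remainder of order $n^{-3/4}$ of the kind studied by \citet{bahadur1966} and \citet{kiefer1967}, and this remainder can spill over into the precise coefficient. The general results below are therefore stated in terms of the standard error of the coefficient of interest and the largest standard error in the model. At a single quantile, the resulting conditions are exact for every combination of the two. They include the case in which all coefficients share a rate, where the second restriction in \eqref{eq:intro} is not needed. I also show that bootstrap covariance estimates are uniformly consistent if the covariates have more than two moments, and that uniform confidence bands remain valid, at the price of further logarithmic factors, even when the QR process has no weak limit.

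The closest earlier work is \citet{hagemann2017}, whose limit theorems for the QR process, its bootstrap version, and the bootstrap covariance function are special cases of those given here. \citet{yomakou2026} accommodate arbitrary cluster sizes by changing the estimator. Following \citet{chiang2025}, they give every cluster the same weight and derive root-$n$ limits and a multiplier bootstrap for the reweighted QR process. I treat the ordinary QR estimator, although my positive results also cover its reweighted version. \citet{hounyo2026} allow for unknown rates in QR at a fixed quantile under two-way clustering; their main results assume that the eigenvalues of each variance component have a common order. \citet{hagemann2023} and \citet{wangzhang2024} consider a fixed number of large clusters, which requires restrictions on the dependence inside them. \citet{kojevnikov2023} prove impossibility results for means in the presence of large clusters, and the necessity of the first condition in \eqref{eq:intro} is in that spirit. To my knowledge, the second condition and the sharp thresholds are new. The proofs use peeling to control bootstrap moments, as do \citet{kato2011} and \citet{hagemann2017}, together with techniques for Gaussian maxima due to \citet{cck2013,cck2014,cck2015}.

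Section \ref{s:qr} introduces the model and derives the large sample behavior of the QR estimator. Section \ref{s:boot} deals with the bootstrap. Section \ref{s:nec} shows that the growth conditions cannot be improved, and Section \ref{s:conc} concludes. All proofs are in the appendix.

Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|_p$ is the $L_p$ norm of a random quantity, $\#T$ is the cardinality of $T$, and $\leadsto$ denotes weak convergence. I write $a\lesssim b$ if $a$ is at most $b$ times a constant that depends only on the fixed quantities in the assumptions, and $a\asymp b$ if $a\lesssim b\lesssim a$. All limits are taken as $n\to\infty$.

\section{Quantile Regression with Large Clusters}\label{s:qr}
This section sets up the model, states the growth condition, and gives a linear representation of the QR estimator. Observation $k$ in cluster $i$ consists of a response $Y_{ik}$ and covariates $X_{ik}\in\bR^d$, where $d$ is fixed.

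\begin{assumption}\label{as:data}
For each $n$, the clusters $\{(Y_{ik},X_{ik}):1\le k\le c_i\}$, $1\le i\le n$, are independent. Their sizes $c_i\ge1$ are nonrandom. Sizes and distributions may change with $n$.
\end{assumption}

In the next two assumptions, $C$ is a constant that does not depend on $n$, $i$, $k$, or $\tau$.

\begin{assumption}\label{as:model}
There are a compact set $T\subset(0,1)$ and a compact convex set $B\subset\bR^d$, both fixed, such that $\prob(Y_{ik}\le X_{ik}^\top\beta(\tau)\mid X_{ik})=\tau$ for all $\tau\in T$ and $B$ contains the ball of radius $1/C$ about $\beta(\tau)$.
\end{assumption}

Let $w_i=c_i/N$ be the share of cluster $i$ in the sample, and put $\psi_\tau(z)=\tau-1\{z<0\}$ and $\rho_\tau(z)=z\psi_\tau(z)$. The QR estimator $\hat\beta_n(\tau)$ of \citet{koenker1978} is a minimizer over $B$ of
\[
\bM_n(\beta,\tau)=\sum_{i=1}^n\frac{w_i}{c_i}\sum_{k=1}^{c_i}\rho_\tau(Y_{ik}-X_{ik}^\top\beta).
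\]
Minimizers need not be unique, and any jointly measurable selection can be used. The negative of
\[
\bS_n(\beta,\tau)=\sum_{i=1}^n z_i(\beta,\tau),\qquad z_i(\beta,\tau)=\frac{w_i}{c_i}\sum_{k=1}^{c_i}\psi_\tau(Y_{ik}-X_{ik}^\top\beta)X_{ik},
\]
is a subgradient of $\bM_n(\cdot,\tau)$. I abbreviate $z_i(\beta(\tau),\tau)$ by $z_i(\tau)$ and $\bS_n(\beta(\tau),\tau)$ by $\bS_n(\tau)$.

\begin{assumption}\label{as:smooth}
\begin{compactenum}[\upshape(i)]
\item $\|X_{ik}\|_q\le C$ for some $q\in(2,\infty]$.
\item Given $X_{ik}=x$, the response has a density $f_{ik}(\cdot\mid x)\le C$ that satisfies $|f_{ik}(y\mid x)-f_{ik}(x^\top\beta(\tau)\mid x)|\le C|y-x^\top\beta(\tau)|$ for all $y\in\bR$ and $\tau\in T$.
\item The smallest eigenvalue of $J_n(\tau)=\sum_i(w_i/c_i)\sum_k\ev f_{ik}(X_{ik}^\top\beta(\tau)\mid X_{ik})X_{ik}X_{ik}^\top$ is at least $1/C$.
\end{compactenum}
\end{assumption}

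\begin{remarks}
\begin{inparaenum}[(i)]
\item These assumptions are weaker than their counterparts in \citet{hagemann2017}. He bounds $f_{ik}(x^\top\beta\mid x)$ away from zero over all $\beta\in B$. Since a density integrates to one and $B$ contains a ball, that condition forces the covariates to be bounded. Here they can have heavy tails. Ties within clusters are also allowed.
\item With the exception of Corollary \ref{c:regimes}(iii), the results in this section and the next hold for any nonrandom $w_i>0$ that sum to one. The choice $w_i=1/n$ gives the estimator of \citet{yomakou2026}.
\end{inparaenum}
\end{remarks}

The cluster sizes enter the theory through
\[
\nu_n=\sum_{i=1}^nw_i^2\qquad\text{and}\qquad\kappa_n=\Bigl(\sum_{i=1}^nw_i^q\Bigr)^{1/q},
\]
where $\kappa_n=\max_iw_i$ if $q=\infty$. Note that $\nu_n\le\kappa_n\le\nu_n^{1/2}$. The sandwich covariance function is
\[
V_n(\tau,\tau')=J_n^{-1}(\tau)\ev\bigl(\bS_n(\tau)\bS_n(\tau')^\top\bigr)J_n^{-1}(\tau').
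\]
Let $v_n^2=\sup_{\tau\in T}\lambda_{\max}(V_n(\tau,\tau))$, so that $v_n$ is the largest standard error in the model. We always have $v_n^2\lesssim\nu_n$.

Now let $s_n\in(0,\nu_n^{1/2}]$ be the scale on which the estimator is to be approximated. In applications it is a lower bound for the order of the standard errors of interest. Fix $\gamma\in(0,1]$ with $\gamma<2-4/q$, taking $\gamma=1$ if $q>4$, and define
\[
L_n=1+\log\min\{\#T,\ \nu_n/s_n^2\},\qquad r_n=\min\bigl\{\nu_n^{1/2},\ L_n^{1/2}\max\{s_n,v_n\}\bigr\}.
\]
The factor $L_n$ is the cost of uniformity in $\tau$. It is bounded if $T$ is finite or $s_n^2\asymp\nu_n$. The following condition replaces the bound on the cluster sizes.

\begin{assumption}\label{as:growth}
$\displaystyle\eta_n:=\frac{\kappa_nL_n+(\nu_nr_n^\gamma L_n)^{1/2}}{s_n}\to0$.
\end{assumption}

The first term in $\eta_n$ is a Lindeberg condition. To understand the second, think of $r_n$ as the size of the estimation error. An error of this size changes the sign of a fraction $r_n$ of the residuals. If these sign changes occur for whole clusters at a time, they add noise with variance of order $\nu_nr_n$ to the gradient. For finite $T$ and bounded covariates, Assumption \ref{as:growth} is equivalent to $\max_iw_i=o(s_n)$ and $\nu_nv_n=o(s_n^2)$.

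\begin{theorem}\label{th:lin}
If Assumptions \ref{as:data}--\ref{as:growth} hold, then
\[
\ev\sup_{\tau\in T}\bigl|\hat\beta_n(\tau)-\beta(\tau)-J_n^{-1}(\tau)\bS_n(\tau)\bigr|^2=o(s_n^2).
\]
\end{theorem}

Because the coefficients need not share a rate, I normalize by a matrix. Let $A_n(\tau)$ be a nonrandom $h\times d$ matrix that is Borel measurable in $\tau$, where $h$ is fixed. Put $\Gamma_n(\tau,\tau')=A_n(\tau)V_n(\tau,\tau')A_n(\tau')^\top$. This is the covariance function of $\bZ_n(\tau)=A_n(\tau)J_n^{-1}(\tau)\bS_n(\tau)$.

\begin{assumption}\label{as:norm}
$\sup_{\tau\in T}|A_n(\tau)|\lesssim1/s_n$ and $\sup_{\tau\in T}|\Gamma_n(\tau,\tau)|\lesssim1$.
\end{assumption}

Examples are $A_n(\tau)=V_n^{-1/2}(\tau,\tau)$ if $\lambda_{\min}(V_n(\tau,\tau))\gtrsim s_n^2$, and $A_n(\tau)=\nu_n^{-1/2}I_d$ if $s_n=\nu_n^{1/2}$. For a weak limit to exist, $\Gamma_n$ has to settle down. The next assumption is used only for that purpose. If $T$ is finite, it follows along subsequences from Assumption \ref{as:norm}.

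\begin{assumption}\label{as:limit}
\begin{inparaenum}[\upshape(i)]
\item $\Gamma_n$ converges pointwise to a function $\Gamma$ on $T\times T$.
\item $\ev|\bZ_n(\tau)-\bZ_n(\tau')|^2\lesssim|\tau-\tau'|^\vartheta$ for some $\vartheta>0$.
\end{inparaenum}
\end{assumption}

\begin{theorem}\label{th:clt}
If Assumptions \ref{as:data}--\ref{as:growth}, \ref{as:norm}, and \ref{as:limit} hold, then $A_n(\hat\beta_n-\beta)\leadsto\bZ$ in $\ell^\infty(T)^h$, where $\bZ$ is a centered Gaussian process with continuous paths and covariance function $\Gamma$.
\end{theorem}

\section{Bootstrap Inference with Large Clusters}\label{s:boot}
I now show that the wild gradient bootstrap works under the same conditions. The procedure is that of \citet{hagemann2017} and requires no knowledge of $s_n$, $v_n$, or $A_n$. Let $W_1,\dots,W_n$ be iid copies of a variable $W$, independent of the data, with $\ev W=0$, $\ev W^2=1$, and $\|W\|_q<\infty$. The two-point weights used in practice are bounded and qualify for every $q$. Define
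\[
\bW_n(\beta,\tau)=\sum_{i=1}^nW_iz_i(\beta,\tau),\qquad\bW_n(\tau)=\bW_n(\beta(\tau),\tau).
\]

\begin{algorithm}[Wild gradient bootstrap]\label{al:boot}
\begin{compactenum}
\item Compute $\hat\beta_n(\tau)$ for $\tau\in T$.
\item Draw $W_1,\dots,W_n$ and, for each $\tau\in T$, let $\hat\beta_n^*(\tau)$ be a minimizer over $B$ of $\beta\mapsto\bM_n(\beta,\tau)+\bW_n(\hat\beta_n(\tau),\tau)^\top\beta$.
\item Use the distribution of $\hat\beta_n^*-\hat\beta_n$ across repeated draws to estimate that of $\hat\beta_n-\beta$.
\end{compactenum}
\end{algorithm}

I ignore simulation error and write $\prob^*$ and $\ev^*$ for probability and expectation given the data. Let $\mathrm{BL}_1$ be the set of functions from $\ell^\infty(T)^h$ to $[-1,1]$ with Lipschitz constant at most one.

\begin{theorem}\label{th:boot}
Suppose Assumptions \ref{as:data}--\ref{as:growth} hold. Then
\begin{compactenum}[\upshape(i)]
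\item $\ev\sup_{\tau\in T}|\hat\beta_n^*(\tau)-\hat\beta_n(\tau)+J_n^{-1}(\tau)\bW_n(\tau)|^2=o(s_n^2)$, and
\item if Assumptions \ref{as:norm} and \ref{as:limit} also hold,
\[
\sup_{\varphi\in\mathrm{BL}_1}\bigl|\ev^*\varphi\bigl(A_n(\hat\beta_n^*-\hat\beta_n)\bigr)-\ev\varphi(\bZ)\bigr|=o_{\prob}(1).
\]
\end{compactenum}
\end{theorem}

The first part holds in mean square, which is what is needed to analyze the bootstrap covariance function
\[
\hat V_n^*(\tau,\tau')=\ev^*\bigl(\hat\beta_n^*(\tau)-\hat\beta_n(\tau)\bigr)\bigl(\hat\beta_n^*(\tau')-\hat\beta_n(\tau')\bigr)^\top.
\]

\begin{theorem}\label{th:cov}
If Assumptions \ref{as:data}--\ref{as:growth} and \ref{as:norm} hold, then
\[
\ev\sup_{\tau,\tau'\in T}\bigl|A_n(\tau)\bigl(\hat V_n^*(\tau,\tau')-V_n(\tau,\tau')\bigr)A_n(\tau')^\top\bigr|\to0.
\]
If $L_n\eta_n\to0$, the left-hand side is $o(1/L_n)$.
\end{theorem}

\begin{remark}
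With $A_n(\tau)=V_n^{-1/2}(\tau,\tau)$, the theorem says that the ratio of the bootstrap standard error to the sandwich standard error tends to one, uniformly over all linear combinations of coefficients and all quantiles. It holds for every $q>2$ and without Assumption \ref{as:limit}. The corresponding uniform result in \citet{hagemann2017} is stated for $q>4$.
\end{remark}

I next consider inference on $\tau\mapsto R(\tau)\beta(\tau)$, where $R(\tau)$ is a known, Borel measurable $h\times d$ matrix function. Let $\Omega_n(\tau)=R(\tau)V_n(\tau,\tau)R(\tau)^\top$ and $\hat\Omega_n^*(\tau)=R(\tau)\hat V_n^*(\tau,\tau)R(\tau)^\top$.

\begin{algorithm}[Tests and confidence bands]\label{al:inf}
\begin{compactenum}
\item Use Algorithm \ref{al:boot} to compute $\hat\Omega_n^*$ and the $1-\alpha$ quantile $q_{n,1-\alpha}$, under $\prob^*$, of
\[
K_n^*=\sup_{\tau\in T}\bigl|\hat\Omega_n^*(\tau)^{-1/2}R(\tau)\bigl(\hat\beta_n^*(\tau)-\hat\beta_n(\tau)\bigr)\bigr|.
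\]
\item Reject the hypothesis that $R(\tau)\beta(\tau)=\theta(\tau)$ on $T$ if
\[
K_n(\theta):=\sup_{\tau\in T}\bigl|\hat\Omega_n^*(\tau)^{-1/2}\bigl(R(\tau)\hat\beta_n(\tau)-\theta(\tau)\bigr)\bigr|>q_{n,1-\alpha}.
\]
The functions $\theta$ that are not rejected form a uniform confidence band.
\end{compactenum}
\end{algorithm}

With large clusters, $\bZ_n$ can decorrelate over shrinking distances in $\tau$ and need not have a weak limit. Condition (b) below covers this case.

\begin{theorem}\label{th:ks}
Suppose $\Omega_n(\tau)$ is nonsingular and Assumptions \ref{as:data}--\ref{as:growth} and \ref{as:norm} hold with $A_n(\tau)=\Omega_n^{-1/2}(\tau)R(\tau)$. Suppose also that either
\begin{inparaenum}[\upshape(a)]
\item Assumption \ref{as:limit} holds, or
\item $\kappa_nL_n^{7/2}=o(s_n)$ and $\nu_nr_n^\gamma L_n^3=o(s_n^2)$.
\end{inparaenum}
Then, for $\alpha\in(0,1)$,
\begin{compactenum}[\upshape(i)]
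\item $\prob(K_n(R\beta)>q_{n,1-\alpha})\to\alpha$, and
\item $\prob(K_n(\theta)>q_{n,1-\alpha})\to1$ if $L_n^{-1/2}\sup_{\tau\in T}|\Omega_n^{-1/2}(\tau)(R(\tau)\beta(\tau)-\theta(\tau))|\to\infty$.
\end{compactenum}
\end{theorem}

The growth condition takes a simple form in three leading cases: normalization at the slowest possible rate, a common but unknown rate, and no information beyond variances of order at least $1/N$.

\begin{corollary}\label{c:regimes}
Suppose Assumptions \ref{as:data}--\ref{as:smooth} hold.
\begin{compactenum}[\upshape(i)]
\item If $\kappa_n=o(\nu_n^{1/2})$, then Assumptions \ref{as:growth}, \ref{as:norm}, and \ref{as:limit}{\upshape(ii)} hold with $s_n=\nu_n^{1/2}$ and $A_n=\nu_n^{-1/2}I_d$.
\item If $q>4$ and $v_n\lesssim s_n$, then Assumption \ref{as:growth} holds whenever $\kappa_nL_n^{3/2}=o(s_n)$.
\item If $q=\infty$ and $s_n=N^{-1/2}$, then Assumption \ref{as:growth} holds whenever $L_n\max_ic_i=o(N^{1/2})$ and $L_n^{2/3}\sum_ic_i^2=o(N^{4/3})$.
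\end{compactenum}
\end{corollary}

For bounded cluster sizes, $\nu_n\asymp1/n$ and $\kappa_n\asymp n^{1/q-1}$. Part (i), with $A_n$ rescaled to $\sqrt nI_d$, then recovers Theorems 2.5, 3.1, and 3.3 of \citet{hagemann2017}. More generally, for bounded covariates part (i) requires only $\max_ic_i^2=o(\sum_ic_i^2)$.

\section{Necessity of the Growth Conditions}\label{s:nec}
This section shows that Assumption \ref{as:growth} is sharp. Throughout, $w_i=c_i/N$ and $W$ is bounded. A sequence of models may be indexed by any infinite set of values of $n$.

Take an arbitrary array of cluster sizes and any numbers $N^{-1/2}\le s_n\le\bar s_n\le\nu_n^{1/2}$. Call a sequence of models with these cluster sizes \emph{admissible} if it satisfies Assumptions \ref{as:data}--\ref{as:smooth} with $T=\{1/2\}$, $q=\infty$, and some fixed $d$, and if
\[
s_n^2\lesssim\lambda_{\min}(V_n)\le\lambda_{\max}(V_n)\lesssim\bar s_n^2.
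\]
Here the argument $\tau=1/2$ is suppressed. Call the bootstrap \emph{consistent} if, for every nonzero $a\in\bR^d$,
\[
\sup_{x\in\bR}\bigl|\prob^*\bigl(a^\top(\hat\beta_n^*-\hat\beta_n)\le x\bigr)-\prob\bigl(a^\top(\hat\beta_n-\beta)\le x\bigr)\bigr|=o_{\prob}(1).
\]

\begin{theorem}\label{th:iff}
The wild gradient bootstrap is consistent in every admissible sequence of models if and only if
\begin{equation}\label{eq:iff}
\max_{i\le n}w_i=o(s_n)\qquad\text{and}\qquad\nu_n\bar s_n=o(s_n^2).
\end{equation}
If the first condition fails, then no estimator of the distribution function of $\hat\beta_n-\beta$ is consistent in this sense in every admissible sequence with $d=1$.
\end{theorem}

For $s_n=N^{-1/2}$ and $\bar s_n=\nu_n^{1/2}$, the upper bound on $V_n$ is no restriction and \eqref{eq:iff} becomes \eqref{eq:intro}. For $\bar s_n=s_n$, the second condition in \eqref{eq:iff} follows from the first.

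The next result shows that the logarithm in the second term of $\eta_n$ is needed as well.

\begin{theorem}\label{th:process}
Suppose all clusters have the same size $c=c(n)$, and let $q=\infty$ and $s_n=N^{-1/2}$.
\begin{compactenum}[\upshape(i)]
\item If $c=o(\sqrt n/\log n)$, then Assumption \ref{as:growth} holds in every sequence of models that satisfies Assumptions \ref{as:data}--\ref{as:smooth}.
\item Otherwise, there are an interval $T$, a sequence of models, and matrices $A_n$ that satisfy Assumptions \ref{as:data}--\ref{as:smooth}, \ref{as:norm}, and \ref{as:limit}, with $\inf_{\tau\in T}\lambda_{\min}(V_n(\tau,\tau))\gtrsim1/N$, such that $A_n(\hat\beta_n-\beta)$ does not converge weakly to any process with continuous paths.
\end{compactenum}
\end{theorem}

The negative statements come from three examples, which are analyzed in the appendix.

\begin{example}[One large cluster]\label{ex:one}
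Suppose $\max_iw_i\ge as_n$ along a subsequence, for some $a\in(0,1/4]$. Put $m=\lceil as_nN\rceil$, $X_{ik}=1$, and $B=[-1,1]$. Under $\prob_0$, all responses are iid uniform on $(-1,1)$. Under $\prob_1$, $m$ responses in the largest cluster are replaced by a single uniform variable $U$. The two models of interest are the mixtures $\prob_\pi=(1-\pi)\prob_0+\pi\prob_1$ with $\pi=1/3$ and $\pi=2/3$. They cannot be told apart consistently, but $\hat\beta_n$ behaves differently under them.\hfill$\square$
\end{example}

\begin{example}[Two rates]\label{ex:two}
Suppose the first condition in \eqref{eq:iff} holds but $\sigma_n:=(\nu_n\bar s_n)^{1/2}\gtrsim s_n$ along a subsequence. Put $a_1=\bar s_n/(2\nu_n^{1/2})$ and $a_2=\sigma_n/(2\nu_n^{1/2})$. Both are at most $1/2$. Draw independently a treatment arm $g_{ik}\in\{0,1\}$ for each observation and shocks $\epsilon_i,\epsilon_i'\in\{-1,1\}$ for each cluster, all with equal probabilities. Given these, draw independent signs $e_{ik}\in\{-1,1\}$ with means $a_1\epsilon_i+(-1)^{g_{ik}}a_2\epsilon_i'$. Let $U_{ig}^+$ and $U_{ig}^-$, $g\in\{0,1\}$, be iid uniform on $(0,1)$ and independent of everything else. Set
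\[
X_{ik}=(1-g_{ik},g_{ik})^\top,\qquad Y_{ik}=\pm U_{ig_{ik}}^{\pm}\ \text{ if }e_{ik}=\pm1,\qquad B=[-1,1]^2.
\]
The two coefficients are the medians of the two arms. Their difference is the median treatment effect. Its estimator has a limit that is the sum of a normal variable and a Kiefer remainder, and the bootstrap doubles the variance of the remainder.\hfill$\square$
\end{example}

\begin{example}[The process]\label{ex:three}
Suppose $c\gtrsim\sqrt n/\log n$ along a subsequence. Let $U_1,\dots,U_n$ be iid uniform on $(0,1)$. In cluster $i$, $\lfloor c/2\rfloor$ observations have $X_{ik}=(1,0)^\top$ and $Y_{ik}=U_i$. The other $c'=\lceil c/2\rceil$ have $X_{ik}=(0,1)^\top$. Of these, $\lceil\lambda c'\rceil$ have $Y_{ik}=U_i$ and the rest have fresh independent uniform responses. Put $\lambda_n=\lceil\lambda c'\rceil/c'$, $A_n=\sqrt N(-\lambda_n,1)$, $B=[0,1]^2$, and $T=[\eps,1-\eps]$. The small constants $\lambda$ and $\eps$ are chosen in the appendix. The cluster shocks cancel from the linear part of $A_n(\hat\beta_n-\beta)$ but not from the remainder.\hfill$\square$
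\end{example}

\section{Conclusion}\label{s:conc}
The wild gradient bootstrap remains valid when clusters grow and differ in size, and it adapts to unknown rates of convergence. It does not, however, inherit the full range of cluster sizes that is available for sample means. With bounded covariates, the range is characterized exactly at a single quantile for all cluster sizes, and for the Gaussian limit of the QR process when clusters are of equal size. Some questions remain open. I do not have an exact characterization at the process level for unequal clusters. I also do not claim that the powers of $L_n$ in Theorem \ref{th:ks}(b) or the conditions for finite $q$ are optimal. Finally, it would be useful to know whether a different resampling scheme is consistent when only the second condition in \eqref{eq:iff} fails.

\appendix
\section*{Appendix}
\section{Auxiliary Definitions and Results}\label{s:aux}
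This section collects notation, three results from the literature, and five lemmas. The lemmas are proved in Appendix \ref{s:proofs}.

\emph{Notation.} I drop the subscript $n$ where no confusion can arise. Assumptions \ref{as:data}--\ref{as:smooth} are maintained. Norms $\|\cdot\|_p$ are taken over both the data and the weights. The suprema below are taken over Borel subsets of Euclidean spaces and are measurable once the probability space is completed. Fix a finite $p$ with $4/(2-\gamma)<p\le q$, and note that $p>2+\gamma$. Let
\[
\bar z_i=(1+|W_i|)\,w_i\Bigl(\frac1{c_i}\sum_{k=1}^{c_i}|X_{ik}|^2\Bigr)^{1/2}.
\]
This bounds $|z_i(\beta,\tau)|$ and $|W_iz_i(\beta,\tau)|$. By Minkowski's inequality, $\|\bar z_i\|_q\lesssim w_i$, and hence $\|\max_i\bar z_i\|_q\lesssim\kappa$. Write $\mu(\beta,\tau)=\ev\bS(\beta,\tau)$ and $\bG=\bS-\mu$, so that $\bG(\beta(\tau),\tau)=\bS(\tau)$. Define
\begin{align*}
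D&=\sup_{\beta\in\bR^d,\,\tau\in T}\bigl(|\bG(\beta,\tau)|+|\bW(\beta,\tau)|\bigr),\\
\omega(t)&=\sup\bigl(|\bG(\beta,\tau')-\bS(\tau)|+|\bW(\beta,\tau')-\bW(\tau)|\bigr),
\end{align*}
where the second supremum is over $\beta\in\bR^d$ and $\tau,\tau'\in T$ with $|\beta-\beta(\tau)|\le t$ and $|\tau-\tau'|\le t$. Put $\ell(t)=1+\log\min\{\#T,1+1/t\}$. A \emph{$t$-partition} splits $T$ into at most $e^{\ell(t)}$ Borel cells of diameter at most $t$, with a point $\tau_m$ chosen in the $m$th cell. Finally, let $H(\tau)=A(\tau)J^{-1}(\tau)$ and $\xi_i(\tau)=H(\tau)z_i(\tau)$. Then $\bZ_n=\sum_i\xi_i$, and I put $\bZ_n^*=\sum_iW_i\xi_i$.

\emph{Results from the literature.} If $G$ is a separable, almost surely bounded, centered Gaussian process with unit variances, then \citep[Theorem 2.1]{cck2014}
\begin{equation}\label{eq:anti}
\sup_{x\in\bR}\prob(|\sup G-x|\le t)\le4t(1+\ev\sup G),\qquad t>0.
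\end{equation}
Let $F_n$ be the empirical distribution function of $n$ iid uniform variables on $(0,1)$, let $Q_n$ be its left-continuous inverse, and put $E_n(t)=F_n(t)-t$ and $k_n=n^{-3/4}(\log n)^{1/2}$. \citet{kiefer1970} shows that
\begin{equation}\label{eq:kiefer}
k_n^{-1}\sup_{0<\tau<1}|Q_n(\tau)-\tau+E_n(\tau)|\leadsto\sup_{0<\tau<1}|\mathbb B(\tau)|^{1/2},
\end{equation}
where $\mathbb B$ is a Brownian bridge; see also \citet{deheuvels1990}. The theorem of \citet{stute1982} on the oscillation of $E_n$ gives, for each $x>0$,
\begin{equation}\label{eq:stute}
k_n^{-1}\sup_{|t-t'|\le x/\sqrt n}|E_n(t)-E_n(t')|\to\sqrt x\quad\text{almost surely.}
\end{equation}

\begin{lemma}\label{l:pop}
Let $\tau,\tau'\in T$, $t>0$, and $\delta=\beta-\beta(\tau)$. Then
\begin{compactenum}[\upshape(i)]
\item $|\mu(\beta,\tau)+J(\tau)\delta|\lesssim|\delta|^{1+\gamma}$,
\item $|\delta|^2\lesssim-\delta^\top\mu(\beta,\tau)$ if $\beta\in B$,
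\item $|\beta(\tau)-\beta(\tau')|\lesssim|\tau-\tau'|$ and $|J(\tau)-J(\tau')|\lesssim|\tau-\tau'|^\gamma$, and
\item $\ev|X_{ik}|^21\{|Y_{ik}-X_{ik}^\top\beta(\tau)|\le t|X_{ik}|\}\lesssim t^\gamma$.
\end{compactenum}
\end{lemma}

The next lemma is a version of Lemmas 8 and 9 of \citet{cck2015}.

\begin{lemma}\label{l:max}
Let $\zeta_1,\dots,\zeta_n$ be independent vectors in $\bR^M$ and let $\ell\ge1+\log M$. Put $\bar\zeta=\max_{i,m}|\zeta_{im}|$ and $\varsigma^2=\max_m\sum_i\ev\zeta_{im}^2$. For $p'\in\{2,p\}$,
\begin{compactenum}[\upshape(i)]
\item $\|\max_m(\sum_i\zeta_{im}^2)^{1/2}\|_{p'}\lesssim\varsigma+\ell^{1/2}\|\bar\zeta\|_{p'}$,
\item $\|\max_m|\sum_i\zeta_{im}|\|_{p'}\lesssim\ell^{1/2}\varsigma+\ell\|\bar\zeta\|_{p'}$ if the $\zeta_i$ are centered, and
\item $\ev\max_{m,m'}|\sum_i(\zeta_{im}\zeta_{im'}-\ev\zeta_{im}\zeta_{im'})|\lesssim\ell^{1/2}\varsigma\|\bar\zeta\|_2+\ell\|\bar\zeta\|_2^2$.
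\end{compactenum}
\end{lemma}

\begin{lemma}\label{l:osc}
$\|D\|_p\lesssim\nu^{1/2}$ and $\|\omega(t)\|_p\lesssim(\ell(t)\nu t^\gamma)^{1/2}+\ell(t)\kappa$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{l:net}
Suppose Assumption \ref{as:norm} holds and $\kappa L^{1+a}=o(s)$, where $a\in\{0,1\}$. For every $\eps\in(0,1)$ there are finite sets $T_n\subset T$ and Borel maps $\pi_n\colon T\to T_n$ such that, for all large $n$, we have $|\tau-\pi_n\tau|\le\eps$, $1+\log\#T_n\lesssim L\log(e/\eps)$, and
\[
\Bigl\|\sup_{\tau\in T}|\bZ_n(\tau)-\bZ_n(\pi_n\tau)|\Bigr\|_2+\Bigl\|\sup_{\tau\in T}|\bZ_n^*(\tau)-\bZ_n^*(\pi_n\tau)|\Bigr\|_2\lesssim\eps L^{-a}.
\]
The implied constants do not depend on $\eps$.
\end{lemma}

The last lemma is a variant of the Gaussian approximation of \citet{cck2013}, and the proof is theirs in essence. I include it because I need a bound that does not involve $n$.

\begin{lemma}\label{l:gauss}
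Let $\zeta_1,\dots,\zeta_n$ be independent centered vectors in $\bR^M$ with $|\zeta_{im}|\le b$ and $\sum_i\ev\zeta_{im}^2\le2$, and let $S=\sum_i\zeta_i$. Let $G$ be a centered Gaussian vector with unit variances whose covariances differ from those of $S$ by at most $\Delta$. If $\ell\ge1+\log M$, $\lambda\ge1$, and $\lambda b\ell^{3/2}\le1$, then
\[
\sup_{x\in\bR}\bigl|\prob(\max_mS_m\le x)-\prob(\max_mG_m\le x)\bigr|\lesssim\lambda^{-1}+\lambda^3b\ell^{7/2}+\lambda^2\Delta\ell^2.
\]
\end{lemma}

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:pop}]
By Assumption \ref{as:smooth}(ii) and $\min\{1,t\}\le t^\gamma$,
\[
|f_{ik}(y\mid x)-f_{ik}(x^\top\beta(\tau)\mid x)|\lesssim|y-x^\top\beta(\tau)|^\gamma.
\]
Integrate from $x^\top\beta(\tau)$ to $x^\top\beta$ and use $\ev|X_{ik}|^{2+\gamma}\lesssim1$ to obtain (i). For a unit vector $u$, the map $t\mapsto-u^\top\mu(\beta(\tau)+tu,\tau)$ is nondecreasing. By (i) and Assumption \ref{as:smooth}(iii), it is at least $t/(2C)$ on some fixed interval $[0,t_*]$. Since $B$ is bounded, (ii) follows. We have $|\mu(\beta(\tau'),\tau)|\lesssim|\tau-\tau'|$ by Assumption \ref{as:model}, so (ii) gives the first half of (iii). The display gives the second half. Finally, the expectation in (iv) is $\lesssim\ev|X_{ik}|^2\min\{1,t|X_{ik}|\}\lesssim t^\gamma$.
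\end{proof}

\begin{proof}[Proof of Lemma \ref{l:max}]
Let $R$ and $R'$ be the maxima in (i) and (iii), and assume $\|\bar\zeta\|_{p'}<\infty$. Then $\|R\|_{p'}<\infty$. Symmetrize with independent Rademacher signs and apply the maximal inequality for sub-Gaussian variables conditionally on the $\zeta_i$. This gives
\[
\|R'\|_{p'/2}\lesssim\ell^{1/2}\|\bar\zeta R\|_{p'/2}\le\ell^{1/2}\|\bar\zeta\|_{p'}\|R\|_{p'}.
\]
Since $R^2\le\varsigma^2+R'$, we obtain a quadratic inequality for $\|R\|_{p'}$, which yields (i). Inserting (i) in the display with $p'=2$ yields (iii). The same symmetrization bounds the left side of (ii) by a multiple of $\ell^{1/2}\|R\|_{p'}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:osc}]
Take a $t$-partition and a coordinate $j$. For a large constant $C'$, let $\mathcal F_m$ consist of the functions
\[
\varphi(y,x)=x_j\bigl(\psi_\tau(y-x^\top\beta)-\psi_{\tau_m}(y-x^\top\beta(\tau_m))\bigr)
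\]
with $\tau\in T$, $|\tau-\tau_m|\le2t$, and $|\beta-\beta(\tau_m)|\le C't$. This class contains zero and has the envelope
\[
\Phi_m(y,x)=|x|\bigl(\min\{2t,1\}+1\{|y-x^\top\beta(\tau_m)|\le C't|x|\}\bigr).
\]
Each $\varphi$ is the sum of $x_j(\tau-\tau_m)$ and $x_j(1\{y<x^\top\beta(\tau_m)\}-1\{y<x^\top\beta\})$. Both terms are bounded by $\Phi_m$ and range over VC subgraph classes whose indices are bounded in terms of $d$. Hence, for every finite discrete measure $Q$, the $L_2(Q)$ covering number of $\mathcal F_m$ at radius $\eps\|\Phi_m\|_{Q,2}$ is bounded by a polynomial in $1/\eps$ that depends only on $d$ \citep[Lemma 2.6.18 and Theorem 2.6.7]{vdvw1996}.

Write $\varphi_i=(w_i/c_i)\sum_k\varphi(Y_{ik},X_{ik})$. By Lemma \ref{l:pop}(iii) and the triangle inequality, it suffices to bound
\[
\Bigl\|\max_m\sup_{\varphi\in\mathcal F_m}\Bigl|\sum_i(U_i\varphi_i-\ev U_i\varphi_i)\Bigr|\Bigr\|_p
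\]
for $U_i=1$ and for $U_i=W_i$. Symmetrize at the cluster level, and condition on the data and the weights. By the Cauchy--Schwarz inequality,
\[
\sum_iU_i^2(\varphi_i-\varphi_i')^2\le\sum_i\frac{U_i^2w_i^2}{c_i}\sum_k(\varphi-\varphi')^2(Y_{ik},X_{ik}).
\]
The symmetrized process is therefore sub-Gaussian for the $L_2(Q)$ distance, where $Q$ puts mass $U_i^2w_i^2/c_i$ on $(Y_{ik},X_{ik})$. By Dudley's entropy bound \citep[Corollary 2.2.5]{vdvw1996}, its supremum over $\mathcal F_m$ has conditional sub-Gaussian Orlicz norm at most a multiple of
\[
\|\Phi_m\|_{Q,2}=\Bigl(\sum_i\zeta_{im}^2\Bigr)^{1/2},\qquad\zeta_{im}^2=\frac{U_i^2w_i^2}{c_i}\sum_k\Phi_m^2(Y_{ik},X_{ik}).
\]
Taking the maximum over $m$ costs a factor $\ell(t)^{1/2}$. Now $\sum_i\ev\zeta_{im}^2\lesssim\nu t^\gamma$ by Lemma \ref{l:pop}(iv), and $|\zeta_{im}|\le2\bar z_i$. The bound on $\omega(t)$ follows from Lemma \ref{l:max}(i). The same argument for the single class $\{x_j\psi_\tau(y-x^\top\beta)\}\cup\{0\}$ with envelope $|x|$ gives $\|D\|_p\lesssim\nu^{1/2}+\kappa\le2\nu^{1/2}$.
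\end{proof}

\begin{proof}[Proof of Lemma \ref{l:net}]
Define $t$ by $\nu t^\gamma L^{1+2a}=\eps^4s^2$. Then $t\le\eps$ and $\ell:=\ell(t)\lesssim L\log(e/\eps)$. Take a $t$-partition. By Lemma \ref{l:pop}(iii), the oscillations of $\tau\mapsto\bS(\tau)$ and $\tau\mapsto\bW(\tau)$ over a cell are at most $\omega(C't)$ for a constant $C'\ge1$. By Lemma \ref{l:osc}, for large $n$,
\[
\|\omega(C't)\|_2\lesssim\eps^2\log^{1/2}(e/\eps)\,sL^{-a}+\kappa L\log(e/\eps)\lesssim\eps sL^{-a}.
\]
Put $\Sigma_m=\var\bS(\tau_m)+s^2I_d$, and let $P(\tau)=H(\tau)\Sigma_m^{1/2}$ for $\tau$ in the $m$th cell. Since $|H(\tau)|\lesssim1/s$,
\[
|P(\tau)|^2=\ev|H(\tau)\bS(\tau_m)|^2+s^2|H(\tau)|^2\lesssim\ev|\bZ_n(\tau)|^2+\|\omega(C't)\|_2^2/s^2+1\lesssim1.
\]
Each cell can thus be split into $\lesssim(L/\eps)^{2hd}$ Borel pieces on which $P$ has diameter at most $\eps^2/L^2$. Let $T_n$ contain one point from each piece, and let $\pi_n$ send each piece to its point. The bound on $\#T_n$ follows, and
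\[
|\bZ_n(\tau)-\bZ_n(\pi_n\tau)|\lesssim\frac{\omega(C't)}s+\frac{\eps^2}{L^2}\max_m|\Sigma_m^{-1/2}\bS(\tau_m)|.
\]
By Lemma \ref{l:max}(ii), the maximum has $L_2$ norm $\lesssim\ell^{1/2}+\ell\kappa/s$, which is $\lesssim\ell^{1/2}$ for large $n$. This proves the claim for $\bZ_n$. The argument for $\bZ_n^*$ is identical because $\var\bW(\tau_m)=\var\bS(\tau_m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gauss}]
Let $\phi=\lambda\ell^{1/2}$, $\theta=\phi\ell$, and $F(y)=\theta^{-1}\log\sum_me^{\theta y_m}$. Then $0\le F(y)-\max_my_m\le1/\phi$. Fix a smooth $\chi$ with $1\{t\le0\}\le\chi(t)\le1\{t\le1\}$ and put $\Psi(y)=\chi(\phi(F(y)-x))$. Then
\[
1\{\max_my_m\le x-1/\phi\}\le\Psi(y)\le1\{\max_my_m\le x+1/\phi\}.
\]
By \eqref{eq:anti}, the smoothing costs $\lesssim\ell^{1/2}/\phi=1/\lambda$. It remains to bound $|\ev\Psi(S)-\ev\Psi(G)|$.

The derivatives $\pi_j=\partial_jF$ are positive, sum to one, and satisfy $\partial_k\pi_j=\theta(\delta_{jk}\pi_j-\pi_j\pi_k)$, where $\delta_{jk}=1\{j=k\}$. Hence $\sum_{j,k}|\partial_{jk}\Psi|\lesssim\phi\theta$ and $|\partial_{jkl}\Psi|\lesssim\phi\theta^2U_{jkl}$, where
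\[
U_{jkl}=\pi_j\pi_k\pi_l+\delta_{jk}\pi_j\pi_l+(\delta_{jl}+\delta_{kl})\pi_j\pi_k+\delta_{jk}\delta_{kl}\pi_j.
\]
The $U_{jkl}$ sum to $5$. They change by a factor of at most $e^6$ when each coordinate of their argument moves by at most $b\le1/\theta$.

Take $G$ independent of the $\zeta_i$, and let $Y=t^{1/2}S+(1-t)^{1/2}G$ and $Y^i=Y-t^{1/2}\zeta_i$. Gaussian integration by parts gives
\[
2\frac d{dt}\ev\Psi(Y)=t^{-1/2}\sum_{i,j}\ev\zeta_{ij}\partial_j\Psi(Y)-\sum_{j,k}\cov(G_j,G_k)\ev\partial_{jk}\Psi(Y).
\]
Expand $\partial_j\Psi(Y)$ to first order about $Y^i$, which is independent of $\zeta_i$. Then replace $\ev\partial_{jk}\Psi(Y^i)$ by $\ev\partial_{jk}\Psi(Y)$. The first sum becomes $\sum_{j,k}\cov(S_j,S_k)\ev\partial_{jk}\Psi(Y)$, and the two steps incur an error of at most a multiple of
\[
\phi\theta^2b\sum_{j,k,l}\ev U_{jkl}(Y)\sum_i\ev|\zeta_{ij}\zeta_{ik}|\le10\,\phi\theta^2b.
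\]
The derivative is therefore $\lesssim\phi\theta^2b+\phi\theta\Delta=\lambda^3b\ell^{7/2}+\lambda^2\Delta\ell^2$ in absolute value. Integrate over $t\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:lin} and \ref{th:boot}(i)]
Assume $n$ is so large that $\eta<1$, and put $\lambda=\log(e/\eta)$. Define $t_0$ by $\nu t_0^\gamma L=\eta s^2$. Since $\nu r^\gamma L\le\eta^2s^2$, we have $s\le r\le\eta t_0$. Moreover, $\ell(t_0)\lesssim\lambda L$ and $\ell(\cdot)$ is nonincreasing. Lemma \ref{l:osc} then gives, for $t\ge t_0$,
\begin{equation}\label{eq:osc}
\|\omega(t)\|_p+t^{\gamma/2}\|D\|_p\lesssim e_n\,s\,(t/t_0)^{\gamma/2},\qquad e_n:=(\lambda\eta)^{1/2}+\lambda\eta\to0.
\end{equation}
Let $D_0=\sup_\tau(|\bS(\tau)|+|\bW(\tau)|)$. Apply Lemma \ref{l:max}(ii) at the points of a $t_0$-partition and \eqref{eq:osc} within its cells to obtain $\|D_0\|_p\lesssim(\lambda L)^{1/2}v+s$. Since also $D_0\le D$,
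\begin{equation}\label{eq:d0}
\|D_0\|_p\lesssim\lambda^{1/2}r\lesssim t_0.
\end{equation}

Both estimators minimize a convex function $\bM(\cdot,\tau)+y^\top(\cdot)$ over $B$, with $y=0$ for $\hat\beta(\tau)$ and $y=\bW(\hat\beta(\tau),\tau)$ for $\hat\beta^*(\tau)$. Denote either minimizer by $\tilde\beta$ and put $\delta=\tilde\beta-\beta(\tau)$. For every $\beta\in B$, the objective at $\beta$ is at least its value at $\tilde\beta$, and $y-\bS(\beta,\tau)$ is a subgradient at $\beta$. Hence
\begin{equation}\label{eq:var}
(\beta-\tilde\beta)^\top\bigl(y-\bS(\beta,\tau)\bigr)\ge0,\qquad\beta\in B.
\end{equation}
This inequality takes the place of a first-order condition and is unaffected by ties.

I first bound $\Delta$, the supremum of $|\delta|$ over $\tau$ and both estimators. Take $\beta=\beta(\tau)+\delta/2$ in \eqref{eq:var}. Then $-\delta^\top\mu(\beta,\tau)\le\delta^\top(\bG(\beta,\tau)-y)$, and Lemma \ref{l:pop}(ii) yields $|\delta|\lesssim|\bG(\beta,\tau)|+|y|$. It follows that $\Delta\lesssim D$, and that $\Delta\lesssim D_0+\omega(t)$ on the event $\{\Delta\le t\}$. Put $t_j=2^jt_0$, $\mathcal S_0=\{\Delta\le t_0\}$, and $\mathcal S_j=\{t_{j-1}<\Delta\le t_j\}$ for $j\ge1$. By \eqref{eq:osc}, \eqref{eq:d0}, $s\le t_0$, and Markov's inequality,
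\begin{equation}\label{eq:shell}
\prob(\mathcal S_j)\lesssim2^{-jp(1-\gamma/2)},\qquad j\ge0.
\end{equation}

Next, let $\mathcal R$ be the sum of the two suprema of remainders in the theorems. I claim that
\begin{equation}\label{eq:rem}
\mathcal R\lesssim\omega(2t)+t^{\gamma/2}D\qquad\text{on }\{\Delta\le t\}.
\end{equation}
If $\Delta\ge1/C$, then $t\ge1/C$ and the claim follows from $\mathcal R\lesssim\Delta+D_0\lesssim D$. Otherwise $\tilde\beta$ is interior to $B$. Take $\beta=\tilde\beta+\eps u$ in \eqref{eq:var}, where $u$ is a unit vector and $\eps>0$ is small. By Lemma \ref{l:pop}(i),
\[
|\bS(\beta,\tau)-\bS(\tau)+J(\tau)(\delta+\eps u)|\lesssim\omega(2t)+(|\delta|+\eps)^{1+\gamma}.
\]
Let $\eps\downarrow0$ and choose the least favorable $u$ to conclude that
\[
|J(\tau)\delta-\bS(\tau)+y|\lesssim\omega(2t)+|\delta|^{1+\gamma}.
\]
Because $B$ is bounded, $|\delta|^{1+\gamma}\lesssim|\delta|^{\gamma/2}\Delta\lesssim t^{\gamma/2}D$. For the bootstrap estimator we also have $|y-\bW(\tau)|\le\omega(t)$. Subtracting the representations of the two estimators proves \eqref{eq:rem}.

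Finally, combine H\"older's inequality with \eqref{eq:osc}, \eqref{eq:shell}, and \eqref{eq:rem}:
\[
\ev\mathcal R^2\lesssim\sum_{j\ge0}\bigl\|\omega(2t_j)+t_j^{\gamma/2}D\bigr\|_p^2\,\prob(\mathcal S_j)^{1-2/p}\lesssim e_n^2s^2\sum_{j\ge0}2^{j\gamma-j(p-2)(1-\gamma/2)}.
\]
The series converges because $p>4/(2-\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:clt} and \ref{th:boot}(ii)]
The bound in Assumption \ref{as:limit}(ii) passes to the limit, so $\bZ$ has a continuous version by Kolmogorov's criterion. By Theorems \ref{th:lin} and \ref{th:boot}(i) and the symmetry of $\bZ$, it suffices to prove the claims for $\bZ_n$ and $\bZ_n^*$.

Both $|\xi_i(\tau)|$ and $|W_i\xi_i(\tau)|$ are $\lesssim\bar z_i/s$. For each $\eps>0$, the sum $\sum_i\ev(\bar z_i/s)^21\{\bar z_i>\eps s\}$ is $\lesssim\eps^{2-q}(\kappa/s)^q\to0$ if $q<\infty$, and it is eventually zero if $q=\infty$. The Lindeberg condition thus holds for $\bZ_n$ and, in probability given the data, for $\bZ_n^*$. The conditional covariance $\sum_i\xi_i(\tau)\xi_i(\tau')^\top$ of $\bZ_n^*$ converges in probability to $\Gamma(\tau,\tau')$ by Lemma \ref{l:max}(iii). This gives convergence of the finite-dimensional distributions.

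For equicontinuity, let $p_k\colon T\to T$ be a map with at most $1+2^{2^k}$ values and $|\tau-p_k\tau|\le2^{-2^k}$. Fix $k_0$, put $\eps=2^{-2^{k_0}}$, and apply Lemma \ref{l:net} with $a=0$. Let $k_1$ be the smallest $k\ge k_0$ with $2^k\ge1+\log\#T_n$. Given $|\tau-\tau'|\le\eps$, join $\tau$ to $\tau'$ by the chain
\[
\tau,\ \pi_n\tau,\ p_{k_1}\pi_n\tau,\ \dots,\ p_{k_0}\pi_n\tau,\ p_{k_0}\pi_n\tau',\ \dots,\ p_{k_1}\pi_n\tau',\ \pi_n\tau',\ \tau'.
\]
Lemma \ref{l:net} controls the first and last steps. The others fall into levels $k_0\le k\le k_1$, with at most three steps per level. The steps at level $k$ have length $\lesssim2^{-2^k}$ and range over a set of pairs whose log-cardinality is $\lesssim2^k$. By Lemma \ref{l:max}(ii) and Assumption \ref{as:limit}(ii), for large $n$,
\[
\Bigl\|\sup_{|\tau-\tau'|\le\eps}|\bZ_n(\tau)-\bZ_n(\tau')|\Bigr\|_2\lesssim\eps+\sum_{k=k_0}^{k_1}\Bigl(2^{k/2}2^{-\vartheta2^{k-1}}+2^k\frac\kappa s\Bigr).
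\]
Since $2^{k_1}\lesssim2^{k_0}+L\log(e/\eps)$ and $\kappa L/s\to0$, the right-hand side vanishes as first $n\to\infty$ and then $k_0\to\infty$. The same bound holds for $\bZ_n^*$. Weak convergence of $\bZ_n$ follows. For the conditional statement, compare $\bZ_n^*$ and $\bZ$ with their compositions with $p_{k_0}$. By the bound just proved, Markov's inequality, and the continuity of $\bZ$, this changes the supremum over $\mathrm{BL}_1$ by an amount that is small in probability. The compositions converge by the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cov}]
Let $a=0$ for the first statement and $a=1$ for the second, so that $L^a\eta\to0$. Replacing $s$ by $s/L$ multiplies $L$ by at most $3$ and $\eta$ by $O(L)$. Theorems \ref{th:lin} and \ref{th:boot}(i) therefore apply with $s/L^a$ in place of $s$. Fix $\eps\in(0,1)$. Together with Lemma \ref{l:net}, they give for large $n$
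\begin{equation}\label{eq:disc}
\Bigl\|\sup_\tau\bigl|A(\hat\beta-\beta)(\tau)-\bZ_n(\pi_n\tau)\bigr|\Bigr\|_2+\Bigl\|\sup_\tau\bigl|A(\hat\beta^*-\hat\beta)(\tau)+\bZ_n^*(\pi_n\tau)\bigr|\Bigr\|_2\lesssim\eps L^{-a}.
\end{equation}
Put $\hat\Gamma(\tau,\tau')=\ev^*\bZ_n^*(\tau)\bZ_n^*(\tau')^\top=\sum_i\xi_i(\tau)\xi_i(\tau')^\top$. By Lemma \ref{l:max}(iii), for fixed $\eps$,
\begin{equation}\label{eq:gam}
\ev\max_{\tau,\tau'\in T_n}|\hat\Gamma(\tau,\tau')-\Gamma_n(\tau,\tau')|=O(L^{1/2}\kappa/s)=o(L^{-a}).
\end{equation}
In particular, $\ev\max_{\tau\in T_n}\ev^*|\bZ_n^*(\tau)|^2\lesssim1$ for large $n$. Apply the Cauchy--Schwarz inequality, first given the data and then unconditionally, to deduce from \eqref{eq:disc} that
\[
\ev\sup_{\tau,\tau'}|A(\tau)\hat V^*(\tau,\tau')A(\tau')^\top-\hat\Gamma(\pi_n\tau,\pi_n\tau')|\lesssim\eps L^{-a}.
\]
Likewise, Lemma \ref{l:net} gives $|\Gamma_n(\tau,\tau')-\Gamma_n(\pi_n\tau,\pi_n\tau')|\lesssim\eps L^{-a}$. Add the three bounds and let $\eps\downarrow0$.
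\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ks}]
Write $K=K_n(R\beta)$ and note that $\Gamma_n(\tau,\tau)=I_h$. Let $a=0$ in case (a) and $a=1$ in case (b), where $L\eta\to0$. For every $x\in\bR^d$ we have $|\hat\Omega^{*-1/2}Rx|^2=(Ax)^\top(A\hat V^*A^\top)^{-1}Ax$. By Theorem \ref{th:cov}, $\hat\Omega^*$ is nonsingular on $T$ with probability tending to one, and
\begin{equation}\label{eq:stud}
K=(1+o_{\prob}(L^{-a}))\sup_\tau|A(\hat\beta-\beta)|,\qquad K^*=(1+o_{\prob}(L^{-a}))\sup_\tau|A(\hat\beta^*-\hat\beta)|.
\end{equation}
I show that there are continuous distribution functions $\Phi_n$ with
\begin{equation}\label{eq:kol}
\sup_x|\prob(K\le x)-\Phi_n(x)|\to0,\qquad\ev\sup_x|\prob^*(K^*\le x)-\Phi_n(x)|\to0.
\end{equation}
Then, for each small $\eps>0$, the critical value lies between the $1-\alpha-\eps$ and $1-\alpha+\eps$ quantiles of $\Phi_n$ with probability tending to one. This implies (i).

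In case (a), take the distribution function of $\sup_\tau|\bZ(\tau)|=\sup_{\tau,|u|=1}u^\top\bZ(\tau)$. It is continuous by \eqref{eq:anti}, so \eqref{eq:kol} follows from \eqref{eq:stud} and Theorems \ref{th:clt} and \ref{th:boot}(ii).

In case (b), fix $\eps\in(0,1)$ and take $T_n$ from Lemma \ref{l:net}. Choose a set $\mathcal U$ of $\lesssim(L/\eps)^h$ unit vectors such that $\max_{u\in\mathcal U}u^\top x\ge(1-\eps/L)|x|$ for all $x\in\bR^h$. Choose $\ell\asymp L\log(e/\eps)$ with $\ell\ge1+\log\#(T_n\times\mathcal U)$. Let $M$ and $M^*$ be the maxima over $T_n\times\mathcal U$ of $u^\top\bZ_n(\tau)$ and $-u^\top\bZ_n^*(\tau)$. By Lemma \ref{l:max}(ii), the maxima of $|\bZ_n|$ and $|\bZ_n^*|$ over $T_n$ have $L_2$ norms $\lesssim\ell^{1/2}$ for large $n$. Hence, by \eqref{eq:disc} and \eqref{eq:stud}, $|K-M|+|K^*-M^*|$ is at most $o_{\prob}(L^{-1/2})$ plus a variable with $L_2$ norm $\lesssim\eps\ell^{1/2}/L$. It follows that
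\begin{equation}\label{eq:km}
\limsup_{n\to\infty}\prob\bigl(|K-M|+|K^*-M^*|>(\eps/\ell)^{1/2}\bigr)\lesssim\eps\log^2(e/\eps)\lesssim\eps^{1/2}.
\end{equation}

Let $G$ be the centered Gaussian vector with the same covariances as $(u^\top\bZ_n(\tau))_{T_n\times\mathcal U}$, and let $\Phi_n$ be the distribution function of its maximum. Choose $b$ with $\kappa/s=o(b)$ and $b=o(L^{-7/2})$, and put $I_i=1\{\bar z_i>bs\}$. If $q=\infty$, all $I_i$ vanish for large $n$. Otherwise
\[
\sum_i\ev(\bar z_i/(bs))^jI_i\lesssim(\kappa/(bs))^q\to0,\qquad j=0,1,2.
\]
Multiply the $i$th summand of $\bZ_n$ by $1-I_i$ and recenter it. The new summands are $O(b)$. With probability tending to one, the sum changes by $o(b)$ uniformly, and its covariances change by $o(b^2)$. Lemma \ref{l:gauss}, with $\lambda\to\infty$ slowly, and \eqref{eq:anti} show that the distribution function of $M$ is uniformly within $o(1)$ of $\Phi_n$.

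The same truncation applies to $\bZ_n^*$ given the data, with all bounds holding in probability by Markov's inequality. By \eqref{eq:gam}, the conditional covariances differ from those of $G$ by $O_{\prob}(L^{1/2}\kappa/s)=o_{\prob}(\ell^{-2})$. The conditional distribution function of $M^*$ is therefore uniformly within $o_{\prob}(1)$ of $\Phi_n$. By \eqref{eq:km} and \eqref{eq:anti}, both expressions in \eqref{eq:kol} have upper limits $\lesssim\eps^{1/2}$. Letting $\eps$ tend to zero slowly with $n$ proves \eqref{eq:kol}.

In both cases the argument shows that $K$ and $K^*$, and hence $q_{n,1-\alpha}$, are $O_{\prob}(L^{1/2})$. Part (ii) follows from $K_n(\theta)\ge(1+o_{\prob}(1))\sup_\tau|\Omega_n^{-1/2}(R\beta-\theta)|-K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:regimes}]
(i) Here $L=1$ and $\eta=\kappa/\nu^{1/2}+\nu^{\gamma/4}$, and $\nu\le\kappa=o(\nu^{1/2})$ gives $\nu\to0$. Assumption \ref{as:norm} follows from $v^2\lesssim\nu$. By Lemma \ref{l:pop}(iii) and (iv), $\ev|z_i(\tau)-z_i(\tau')|^2\lesssim w_i^2|\tau-\tau'|^\gamma$ and $|J^{-1}(\tau)-J^{-1}(\tau')|\lesssim|\tau-\tau'|^\gamma$. Thus Assumption \ref{as:limit}(ii) holds with $\vartheta=\gamma$.

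(ii) We have $\gamma=1$, $r\lesssim L^{1/2}s$, and $\nu\le\kappa$. Hence $\nu rL/s^2\lesssim\kappa L^{3/2}/s$.

(iii) We have $\kappa L/s=L\max_ic_i/N^{1/2}$ and $\nu rL/s^2\le\nu^{3/2}LN=L(\sum_ic_i^2)^{3/2}/N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Suppose \eqref{eq:iff} holds. In an admissible sequence, $L=1$, $\gamma=1$, and $r\lesssim\bar s$, so $\eta\to0$. Apply Theorems \ref{th:clt} and \ref{th:boot}(ii) with $A=a^\top/(a^\top Va)^{1/2}$. The limit is standard normal, and consistency follows from P\'olya's theorem. For the converse, put $\sgn=2\psi_{1/2}$. I pass to further subsequences without changing notation.

\emph{The first condition fails.} Consider Example \ref{ex:one}. We have $m\le\max_ic_i$ and $m\ge a\sqrt N\to\infty$. Under $\prob_\pi$ with $\pi\in\{1/3,2/3\}$, $V=(N+\pi m(m-1))/N^2\asymp s^2$. Both sequences are thus admissible. Let $G(t)=N^{-1}\sum_{i,k}\sgn(Y_{ik}-t)$. Then $G(t)<0$ implies $\hat\beta\le t$, and $G(t)>0$ implies $\hat\beta\ge t$.

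Under $\prob_0$, $\sqrt NG(x/\sqrt N)\leadsto Z-x$ for each $x$, where $Z$ is standard normal. Hence $\sqrt N\hat\beta\leadsto Z$. Now let $m/\sqrt N\to\theta\in[a,\infty]$ and consider $\prob_1$. If $\theta<\infty$, the same argument gives $\sqrt N\hat\beta\leadsto Z+\theta\sgn U$ with $U$ independent of $Z$. If $\theta=\infty$, then $G(x/\sqrt N)$ and $G(-x/\sqrt N)$ both have the sign of $U$ with probability tending to one, so $|\sqrt N\hat\beta|\to\infty$ in probability. In either case, the distribution functions of $\hat\beta$ under $\prob_0$ and $\prob_1$ stay a positive uniform distance apart. Those under $\prob_{1/3}$ and $\prob_{2/3}$ are one third of this distance apart. But $\prob_{1/3}\le2\prob_{2/3}$. An estimator that is consistent under $\prob_{2/3}$ therefore approaches the same distribution functions under $\prob_{1/3}$, where it is inconsistent.

\emph{Only the second condition fails.} Consider Example \ref{ex:two}. From $\nu\le\max_iw_i=o(s)$, $N^{-1/2}\le s\lesssim\sigma$, and $s\le\bar s\le\nu^{1/2}$ we obtain
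\begin{equation}\label{eq:orders}
\bar s\to0,\qquad\nu\le\max_iw_i=o(\sigma),\qquad\sigma=o(\bar s),\qquad1/N\lesssim\sigma^2=o(\nu).
\end{equation}
Given $X_{ik}$, the response is uniform on $(-1,1)$, so $\beta=0$ and $J=I_2/4$. Index the two coefficients by $g\in\{0,1\}$ and put
\[
G_g(t)=\frac2N\sum_{i,k}1\{g_{ik}=g\}\sgn(Y_{ik}-t),\qquad G_g^*(t)=\frac2N\sum_{i,k}W_i1\{g_{ik}=g\}\sgn(Y_{ik}-t).
\]
The function $G_g$ is nonincreasing. When the estimators are interior to $B$, it crosses zero at $\hat\beta_g$ and crosses the level $G_g^*(\hat\beta_g)$ at $\hat\beta_g^*$. Let $x_g=G_g(0)$ and $y_g=G_g^*(0)$. Both $(x_0,x_1)$ and $(y_0,y_1)$ have covariance matrix $V$. With $\nu'=\nu-1/N\sim\nu$, its diagonal entries are $2/N+\nu'(a_1^2+a_2^2)$ and its off-diagonal entry is $\nu'(a_1^2-a_2^2)$. The eigenvalues are
\[
2/N+2\nu'a_1^2\asymp\bar s^2\qquad\text{and}\qquad2/N+2\nu'a_2^2\asymp\sigma^2,
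\]
with eigenvectors $(1,1)$ and $(-1,1)$. The sequence is therefore admissible.

Let $\mathcal A$ be the $\sigma$-field generated by all variables, including the $W_i$, except the $U_{ig}^\pm$. The $x_g$ and $y_g$ are $\mathcal A$-measurable and $O_{\prob}(\bar s)$. Define $m_{ig}^\pm=(4/N)\#\{k:g_{ik}=g,\,e_{ik}=\pm1\}$. Then $0\le m_{ig}^\pm\le4w_i$, $\ev m_{ig}^\pm=w_i$, and $\ev(m_{ig}^\pm)^2=w_i^2(1+a_1^2+a_2^2)+O(c_i/N^2)$. We have $a_2\to0$ and can assume $1+a_1^2\to\varkappa\ge1$. Chebyshev's inequality and $\max_iw_i^2=o(\nu)$ give
\begin{equation}\label{eq:lln}
\begin{gathered}
\sum_im_{ig}^\pm=1+O_{\prob}(\nu^{1/2}),\qquad\sum_iW_im_{ig}^\pm=O_{\prob}(\nu^{1/2}),\\
\frac1\nu\sum_iW_i^j(m_{ig}^\pm)^2=\varkappa\ev W^j+o_{\prob}(1),\qquad j=0,1,2.
\end{gathered}
\end{equation}
For $|t|<1$, let $\pm$ be the sign of $t$ and put
\[
h_{ig}(t)=-\sgn(t)\,m_{ig}^\pm\bigl(1\{U_{ig}^\pm<|t|\}-|t|\bigr).
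\]
Given $\mathcal A$, these processes are centered and independent across $(i,g)$, and $h_{ig}(t)-h_{ig}(t')$ has variance at most $16w_i^2|t-t'|$. For $\mathcal A$-measurable $t$ we have, almost surely on $\{|t|<1\}$,
\[
G_g(t)=x_g-t\sum_im_{ig}^\pm+\sum_ih_{ig}(t),\qquad G_g^*(t)=y_g-t\sum_iW_im_{ig}^\pm+\sum_iW_ih_{ig}(t).
\]
Suppose also that $t=O_{\prob}(\bar s)$. Then $\sum_ih_{ig}(t)$ and $\sum_iW_ih_{ig}(t)$ are $O_{\prob}(\sigma)$. Since $\bar s\nu^{1/2}=o(\sigma)$ and $\nu\sigma=o(\sigma^2)$, it follows for each fixed $u\in\bR$ that
\begin{equation}\label{eq:local}
G_g(t+u\sigma)=x_g-t-u\sigma+\sum_ih_{ig}(t)+o_{\prob}(\sigma).
\end{equation}
By monotonicity, this holds uniformly over bounded sets of $u$. Take $t=x_g$ to obtain
\begin{equation}\label{eq:hat}
\hat\beta_g=x_g+\sum_ih_{ig}(x_g)+o_{\prob}(\sigma).
\end{equation}

Given the data, $G_g^*(\hat\beta_g)-G_g^*(x_g)$ is centered. Its conditional variance is at most $16\sum_iw_i^2$, where the sum is restricted to those $i$ for which $U_{ig}^+$ or $U_{ig}^-$ is within $|\hat\beta_g-x_g|=O_{\prob}(\sigma)$ of $|x_g|$. Conditioning on $\mathcal A$ shows that this is $O_{\prob}(\nu\sigma)=o_{\prob}(\sigma^2)$. Hence $G_g^*(\hat\beta_g)=y_g+\sum_iW_ih_{ig}(x_g)+o_{\prob}(\sigma)$. Use \eqref{eq:local} with $t=x_g-y_g$ and subtract \eqref{eq:hat}:
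\begin{equation}\label{eq:star}
\hat\beta_g^*-\hat\beta_g=-y_g+\sum_i\bigl(h_{ig}(x_g-y_g)-h_{ig}(x_g)-W_ih_{ig}(x_g)\bigr)+o_{\prob}(\sigma).
\end{equation}

By \eqref{eq:lln}, the sums in \eqref{eq:hat} and \eqref{eq:star} have $\mathcal A$-conditional variances
\[
\varkappa\nu|x_g|+o_{\prob}(\sigma^2)\qquad\text{and}\qquad\varkappa\nu(|y_g|+|x_g|)+o_{\prob}(\sigma^2).
\]
In the second, the cross term equals $\sum_iW_i(m_{ig}^\pm)^2=o_{\prob}(\nu)$ times a factor that is $O_{\prob}(\bar s)$, and is thus negligible. The summands are $O(\max_iw_i)=o(\sigma)$, so the Lindeberg theorem applies conditionally on $\mathcal A$. It also applies unconditionally to give, along a subsequence,
\[
\Bigl(\frac{x_1-x_0}\sigma,\ \frac{x_0}{\bar s},\ \frac{y_1-y_0}\sigma,\ \frac{y_0}{\bar s}\Bigr)\leadsto(Z_1,Z_2,Z_1',Z_2').
\]
The limit is centered Gaussian, $(Z_1',Z_2')$ is distributed like $(Z_1,Z_2)$, and $\var Z_2=1/4$. By \eqref{eq:orders}, $x_1-x_0$ and $y_1-y_0$ are $o_{\prob}(\bar s)$. With $a=(-1,1)^\top$ and an independent standard normal $Z_3$, we conclude that, unconditionally,
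\begin{align*}
a^\top(\hat\beta-\beta)/\sigma&\leadsto Z_1+(2\varkappa|Z_2|)^{1/2}Z_3,\\
a^\top(\hat\beta^*-\hat\beta)/\sigma&\leadsto-Z_1'+\bigl(2\varkappa(|Z_2|+|Z_2'|)\bigr)^{1/2}Z_3.
\end{align*}
If the bootstrap were consistent, taking expectations in the definition of consistency would show that the two limits have the same distribution. Their variances, however, differ by $2\varkappa\ev|Z_2|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:process}]
(i) We have $\nu=\kappa=1/n$ and $L\le1+\log c\lesssim\log n$. Hence $\eta\le L(c/n)^{1/2}+(cL/\sqrt n)^{1/2}\to0$.

(ii) Consider Example \ref{ex:three}, in which $c\to\infty$, $\lambda_n\to\lambda$, and $N^{-1/2}\lesssim k_n$. The responses are uniform, so $\beta(\tau)=(\tau,\tau)^\top$ and Assumptions \ref{as:data}--\ref{as:smooth} hold. Let $F_n$, $Q_n$, and $E_n$ be formed from $U_1,\dots,U_n$ as in Appendix \ref{s:aux}. Let $F_n'$ and $E_n'$ be formed in the same way from the $N'\sim(1-\lambda)N/2$ fresh responses. For each $\tau$, almost surely,
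\[
J^{-1}\bS(\tau)=-\bigl(E_n(\tau),\ \lambda_nE_n(\tau)+(1-\lambda_n)E_n'(\tau)\bigr)^\top,\qquad\bZ_n(\tau)=-\sqrt N(1-\lambda_n)E_n'(\tau).
\]
Since $E_n$ and $E_n'$ are independent, $\lambda_{\min}(V(\tau,\tau))\gtrsim1/N$ on $T$. Assumptions \ref{as:norm} and \ref{as:limit} hold, and the limit $\Gamma$ is a multiple of the Brownian bridge covariance.

Let $\tilde Q_n$ be the left-continuous inverse of $\lambda_nF_n+(1-\lambda_n)F_n'$. The two coordinates of $\hat\beta$ differ from $Q_n$ and $\tilde Q_n$ by at most the largest spacing of the $U_i$, which is $O_{\prob}(n^{-1}\log n)=o_{\prob}(k_n)$. Define
\[
R_0(\tau)=Q_n(\tau)-\tau+E_n(\tau),\qquad R_1(\tau)=\tilde Q_n(\tau)-\tau+\lambda_nE_n(\tau)+(1-\lambda_n)E_n'(\tau).
\]
Then, uniformly on $T$,
\begin{equation}\label{eq:xi}
\Xi_n:=\frac{A(\hat\beta-\beta)+\sqrt N(1-\lambda_n)E_n'}{\sqrt Nk_n}=\frac{R_1-\lambda_nR_0}{k_n}+o_{\prob}(1).
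\end{equation}
The distribution functions involved have jumps of size $O(1/n)$. Hence, uniformly in $\tau$,
\begin{align*}
R_0(\tau)&=E_n(\tau)-E_n(Q_n(\tau))+O(1/n),\\
\tilde Q_n(\tau)-\tau&=-\lambda_nE_n(\tilde Q_n(\tau))+o_{\prob}(n^{-1/2}),\\
R_1(\tau)&=\lambda_n\bigl(E_n(\tau)-E_n(\tilde Q_n(\tau))\bigr)+o_{\prob}(k_n).
\end{align*}
The second line uses $\sup|E_n'|=O_{\prob}(N^{-1/2})$, and the third uses the asymptotic equicontinuity of $\sqrt NE_n'$.

By \eqref{eq:kiefer}, Donsker's theorem, and the weak convergence of the uniform quantile process to a Brownian bridge, we can choose $b>0$, $M<\infty$, and then $\eps>0$ such that each of the events
\[
\sup_{0<\tau<1}|R_0(\tau)|\ge4bk_n,\qquad\sqrt n\sup|E_n|\le M,\qquad\sqrt n\sup_{\tau\notin T}|Q_n(\tau)-\tau|\le b^2
\]
has probability at least $0.9$ for large $n$. Choose $\lambda\in(0,1/2)$ with $2\lambda M\le b^2$. On the third event, \eqref{eq:stute} gives $\sup_{\tau\notin T}|R_0(\tau)|\le(b+o_{\prob}(1))k_n$. If the first event also occurs, then $\sup_T|R_0|\ge4bk_n$ outside a set of vanishing probability. On the second event, $\sup|\tilde Q_n(\tau)-\tau|\le b^2/\sqrt n$ outside such a set, and \eqref{eq:stute} gives $\sup_T|R_1|\le(\lambda b+o_{\prob}(1))k_n$. It follows from \eqref{eq:xi} that
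\begin{equation}\label{eq:big}
\liminf_{n\to\infty}\prob\Bigl(\sup_{\tau\in T}|\Xi_n(\tau)|\ge2\lambda b\Bigr)\ge0.7.
\end{equation}

On the other hand, $\Xi_n(\tau)=o_{\prob}(1)$ for each fixed $\tau$. This is Theorem \ref{th:lin} with $T=\{\tau\}$ and $s_n=k_n$, for which $\eta\le(n^{-1}+n^{-3/4})/k_n\to0$. Suppose that $A(\hat\beta-\beta)$ converged weakly to a process with continuous paths. Since $\sqrt NE_n'$ also does and $\sqrt Nk_n$ is bounded away from zero, $\Xi_n$ would be asymptotically equicontinuous. It would then converge to zero uniformly in probability, which contradicts \eqref{eq:big}.
\end{proof}

\end{document}
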